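\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\mathrm{temp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\title{Anabelianity of the length of a Berkovich annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
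\maketitle

\begin{abstract}
Let $k$ be an algebraically closed complete non-archimedean field of mixed
characteristic $(0,p)$. Gaulhiac proved that the tempered fundamental group of
a $k$-analytic annulus determines its length up to an error smaller than
$2p/(p-1)$. We give a more elementary proof, based on the genus of coverings of
degree $p$. It shows that the error is zero, and that the profinite completion
of the group is enough.

\bigskip
\textbf{Keywords:} Berkovich annuli, anabelian geometry, tempered fundamental
group, $\mu_p$-torsors, Riemann--Hurwitz formula.
\end{abstract}

\tableofcontents

\section*{Introduction}

The tempered fundamental group of a non-archimedean curve, defined by André
\cite{And}, retains a good deal of the geometry of the curve, even over an
algebraically closed field. For a hyperbolic curve over $\overline{\Q}_p$,
Mochizuki \cite{Mzk} recovered from it the graph of the stable reduction. For a
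Mumford curve, Lepage \cite{Lep1} recovered the lengths of the edges as well.
Gaulhiac extended Mochizuki's theorem to a class of analytic curves which need
not be algebraic \cite{Gau1}, and then took up the first case of the metric
problem:

\begin{center}
\textit{Can two annuli of different lengths have the same tempered group?}
\end{center}

Let $k$ be an algebraically closed complete non-archimedean field of mixed
characteristic $(0,p)$, with $|p|=p^{-1}$, and write $\ell(\CC)$ for the length
of a $k$-analytic annulus $\CC$. Gaulhiac's partial answer is the following.

\begin{thm}[\cite{Gau2}, Théorème 1]\label{old}
Suppose that $\pi_1^\tp(\CC_1)\simeq\pi_1^\tp(\CC_2)$. Then the lengths of the
annuli $\CC_1,\CC_2$ are both infinite, or are both finite and differ by less
than $\frac{2p}{p-1}$. In the finite case, the condition
$d(\ell(\CC_i),p\N^\times)>1$ holds for both or for neither, and when it holds
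the lengths differ by less than $\frac{p}{p-1}$.
\end{thm}

His proof finds in the group the type-$2$ points of the skeleton, and the set of
those over which a given $\mu_p$-torsor splits. It rests on the description of
the compact subgroups of the tempered group, on the reconstruction of skeletons
of coverings, and on a form of Lepage's resolution of non-singularities
\cite{Lep2}. We use none of these, and we do not reconstruct any point of the
annulus. We obtain the following result, which implies every assertion of
Theorem~\ref{old}.

\begin{mainthm}\label{main}
Two $k$-analytic annuli with isomorphic tempered fundamental groups have the
same length in $[0,+\infty]$. It is enough that the profinite completions of
these groups be isomorphic.
\end{mainthm}

\textbf{Reading the length from the genus.}
Put $c=\frac{p}{p-1}$ and fix a prime $q\neq p$. To a $\mu_p$-torsor $Y$ on an
annulus of length $\ell$ corresponds a convex piecewise affine graph with integer
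slopes, drawn in a rectangle of width $\ell$ and height $c$. By a
Riemann--Hurwitz computation, the dimension of $H^1(Y,\mu_q)$, which is visible
in the group, measures the total change of slope. So the group knows which graphs
are straight segments, and these have slope at most $c/\ell$ in absolute value.
Multiplying two torsors with different slopes amounts to taking the maximum of
their graphs. The largest change of slope obtained in this way from two segments
is about $2c/\ell$, and comes from the two diagonals. A symmetry condition under
$\mu_q$ forces the two slopes to be different, and the rounding error disappears
along the tower of coverings of degree $q^j$.

\bigskip
\textbf{Relation to earlier work.}
Measuring lengths with wild Kummer torsors is an idea of Lepage \cite{Lep1}, and
rescaling the annulus by tame coverings is taken from \cite{Gau2}. Reading wild
conductors in a fundamental group through the genus of coverings goes back, in
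characteristic $p$, to Tamagawa \cite{Tam}. The geometry in
Section~\ref{sec:torsors} is essentially classical, and we give direct proofs of
it. Lemma~\ref{normal} is a variant of Matignon's $p$-Taylor expansions
\cite{Mat}. Proposition~\ref{RH} is a simple case of local Riemann--Hurwitz
formulas found in \cite{Kat,Sai,CTT}, and the convex function above is studied
for general sheaves in \cite{Ram,Bah}. Our contribution is the invariant of
Section~\ref{sec:length}.

\section{Berkovich annuli}

We keep the notation $k,p,q,c$ of the introduction, and put $\rho=p^{-c}$.
Morphisms of fundamental groups are continuous. An inequality between absolute
values of functions is meant to hold at every point.

\subsection{Functions and length}

For a non-empty interval $I\subset\R_{>0}$, let $\CC_I$ be the domain $|T|\in I$
of the analytic affine line. An \emph{annulus} is a curve isomorphic to some
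$\CC_I$, and its \emph{length} is $\log_p(\sup I/\inf I)$. For
$f=\sum a_iT^i$ we write $|f|_r=\max|a_i|r^i$. We use the following elementary
facts freely (see \cite[\S3.6]{Duc}).

\begin{itemize}
\item The units on $\CC_I$ are the functions $f=aT^m(1+v)$ with $a\in k^\times$
and $|v|<1$. The integer $m=\deg_Tf$ is the \emph{degree} of $f$. The units of
degree $\pm1$ are the coordinates.
\item By the binomial series, $1+v$ has an $n$-th root if $|v|<1$ and $p\nmid n$,
and it has a $p$-th root if $|v|<\rho$.
\item If a meromorphic function on an open annulus has a finite divisor, the
degree of this divisor is the degree of the function near the outer end minus its
degree near the inner end.
\end{itemize}

By inner and outer \emph{collars} of an open annulus $\CC_{]a,b[}$ we mean
subannuli $\CC_{]a,a'[}$ and $\CC_{]b',b[}$ with $a<a'\leqslant b'<b$.

\subsection{Torsors and fundamental groups}

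The profinite completion of $\pi_1^\tp(X)$ is the group $\pi_1^\alg(X)$ which
classifies finite étale coverings \cite[III.2.1]{And}. We work only with the
latter. We write $H^1(X,\mu_n)=\Hom(\pi_1^\alg(X),\mu_n)$ multiplicatively, and
denote by $[f]$ the class of the torsor $y^n=f$. Four standard facts will be
needed.

\begin{itemize}
\item[(F1)] On a compact annulus every $\mu_n$-torsor is of the form $[f]$, by
Kummer theory \cite[\S4.1]{Ber} and the triviality of the Picard group.

\item[(F2)] Let $Y\to\CC_I$ be finite étale, and write $Y_J$ for the preimage of
$\CC_J$. Gluing torsors gives $H^1(Y,\mu_n)=\varprojlim H^1(Y_J,\mu_n)$, where
$J$ runs over the compact subintervals of $I$. If $I$ is open and $J$ is compact,
then $H^i(Y_J,\mu_n)=\varinjlim H^i(Y_{I'},\mu_n)$ for $i=0,1$, where $I'$ runs
over the open intervals containing $J$ \cite[\S4.3]{Ber}.

\item[(F3)] On any annulus, $H^1(\CC_I,\mu_q)$ has order $q$ and is generated by
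$[T]$; this follows from (F1), (F2) and the description of units. By
Mayer--Vietoris, lengthening or shortening an annular end of a curve therefore
changes neither $H^0(\,\cdot\,,\mu_q)$ nor $H^1(\,\cdot\,,\mu_q)$.

\item[(F4)] A smooth proper connected analytic curve is projective \cite{FM}. If
it has genus $g$, and $U$ is the complement of $n\geqslant1$ rigid points, then
$H^1(U,\mu_q)$ agrees with its algebraic counterpart \cite[\S7.5]{Ber}. Thus it
has dimension $2g+n-1$, and the residues in $\Z/q\Z$ of a torsor at the $n$
points can be prescribed arbitrarily, provided that their sum is zero.
\end{itemize}

By (F1), a $\mu_p$-torsor on an annulus has a \emph{degree} in $\Z/p\Z$: that of
a unit defining it on any compact subannulus. On a compact annulus, a torsor of
non-zero degree is $[S^m]$ for some coordinate $S$ and some $m$ prime to $p$, so
its total space is an annulus.

\section{The excess of a $\mu_p$-torsor}\label{sec:torsors}

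\begin{defi}[Excess]
Let $\CC$ be an annulus. The \emph{excess} of
$\chi\in H^1(\CC,\mu_p)=\Hom(\pi_1^\alg(\CC),\mu_p)$ is
$$h(\chi)=\frac{\dim_{\F_q}\Hom(\ker\chi,\mu_q)-1}{p-1}\in[0,+\infty].$$
\end{defi}

The dimension here is that of $H^1(Y,\mu_q)$, for a connected component $Y$ of
the torsor. By (F3), $h(\chi)=0$ if $Y$ is an annulus, and in particular if
$\chi$ is trivial.

\subsection{Equations of $\mu_p$-torsors}

\begin{defi}[Small and pure functions]
A function $v$ on $\CC_I$ is \emph{small} if $|v|<\rho$. It is \emph{pure} if it
is a unit of degree prime to $p$ and $\rho<|v|<1$. Its \emph{slope} is $0$ in
the first case and $\deg_Tv$ in the second.
\end{defi}

If $v$ is small, the $\mu_p$-torsor $[1+v]$ is trivial. If $v$ is pure of slope
$m$, then $\log_p|v|$ stays between $-c$ and $0$, so that
\begin{equation}\label{slope}
|m|\,\ell(\CC_I)\leqslant c.
\end{equation}

\begin{lem}\label{pure}
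Let $v$ be pure of slope $m$ on $\CC_I$. Then the torsor $y^p=1+v$ is an annulus;
in particular it is non-trivial. It has a coordinate $z$ such that
$$\deg_zT=p,\qquad \deg_z\frac{\dlog T}{\dlog z}=-(p-1)m.$$
\end{lem}

\begin{proof}
Replacing $T$ by the coordinate $v^{1/m}$ multiplies $T$ and $\dlog T$ by units
of degree $0$, so we may assume that $v=T^m$. With $w=y-1$, the equation becomes
$$T^m=(1+w)^p-1=w^p+pw^{p-1}+\dots+pw.$$
As $\rho<|T^m|<1$, it forces $p^{-1/(p-1)}<|w|<1$. In this range $w^p$ strictly
dominates the other terms, so the right-hand side is $w^pe(w)^m$ for an analytic
function $e$ with $|e-1|<1$. The equation $(T/e(w))^m=w^p$ is parametrised by
$$w=z^m,\qquad T=z^pe(z^m),\qquad |z|^p\in I,$$
with inverse $z=w^\alpha(T/e(w))^\beta$, where $\alpha m+\beta p=1$.
Differentiating $T^m=y^p-1$ gives $\dlog T=p\,y^{p-1}wT^{-m}\dlog z$, and the
coefficient has degree $m-pm$.
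\end{proof}

\begin{lem}\label{normal}
Every $\mu_p$-torsor of degree $0$ on a compact annulus $\CC_J$ is of the form
$[1+u/g^p]$, where $u$ and $g$ are Laurent polynomials, $|u|<1$ and $|g-1|<1$ on
$\CC_J$, and all the exponents occurring in $u$ are prime to $p$.
\end{lem}

\begin{proof}
Write the torsor as $[f]$. The dominant monomial of $f$ is a $p$-th power, so we
may assume that $|f-1|<1$. Removing a tail of absolute value $<\rho$ does not
change $[f]$, so we may also assume that the exponents of $f$ lie in $[-pN,pN]$
for some $N$.

Let $E$ be the operator which keeps only the terms of exponent divisible by $p$.
For $g=\sum_{|i|\leqslant N}b_iT^i\neq0$ and $r\in J$, the multinomial formula
gives
\begin{equation}\label{frob}
\Big|E(g^p)-\sum b_i^pT^{pi}\Big|_r<|g|_r^p=\Big|\sum b_i^pT^{pi}\Big|_r .
\end{equation}
In particular $E(g^p)\neq0$. The identity $E(g^p)=s^pE(f)$ is a system of $2N+1$
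homogeneous equations in the $2N+2$ unknowns $b_i,s$, so it has a non-zero
solution. This solution has $s\neq0$, and we scale it so that $s=1$. Then
\eqref{frob} and $|E(f)-1|<1$ give $|g-1|<1$, and we take $u=f-g^p$.
\end{proof}

The inequalities of the lemma persist on a slightly larger open annulus, to which
the torsor therefore extends. There, consider the convex function
\begin{equation}\label{delta}
\delta(t)=\max\big(0,\;c+\log_p|u|_{p^t}\big).
\end{equation}
Since $u$ has no constant term, $\delta$ is the maximum of finitely many affine
functions with \emph{distinct} slopes. On an open interval where $\delta$ is
affine, one of them is thus strictly larger than the others. Hence \emph{on the
corresponding annulus, $u/g^p$ is small or pure, and its slope is that of
$\delta$.}

\subsection{Computation of the excess}

\begin{prop}\label{RH}
Let $A$ be an open annulus of finite length, and $v$ a function on $A$ with
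$|v|<1$. Assume that $v$ is small or pure on an inner collar, with slope $m_-$,
and small or pure on an outer collar, with slope $m_+$. Let $Y$ be the torsor
$y^p=1+v$. Then:
\begin{enumerate}
\item $h([1+v])=m_+-m_-$;
\item every $\mu_q$-torsor on the part of $Y$ above one of the two collars
extends to $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
If $Y$ is trivial, then $m_\pm=0$ by Lemma~\ref{pure}, and (2) follows from (F3).
So assume that $Y$ is connected. Above each collar lie either $p$ copies of it, or
the annulus of Lemma~\ref{pure}. Call these annuli $B_1,\dots,B_n$. On $B_i$
choose the coordinate $z_i=T^{\pm1}$ or $z^{\pm1}$ whose absolute value increases
towards the end of $Y$, and put $d_i=\deg_{z_i}(\dlog T/\dlog z_i)$. By
Lemma~\ref{pure},
$$\sum d_i=-(p-1)(m_+-m_-).$$
Prolong each $B_i=\{r_i<|z_i|<s_i\}$ to the disk
$\{r_i<|z_i|\leqslant\infty\}$. This gives a smooth proper curve $\overline Y$,
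of genus $g$ say. By (F3), $Y$ has the same $H^1(\,\cdot\,,\mu_q)$ as the
complement in $\overline Y$ of the $n$ points $z_i=\infty$. So (F4) gives
$\dim H^1(Y,\mu_q)=2g+n-1$. It also gives (2), because the sum of the residues
can be adjusted at an end lying above the other collar.

Let $\omega\neq0$ be a rational differential form on $\overline Y$, and let $e_i$
be the degree in $z_i$ of $\omega/\dlog z_i$ for $|z_i|$ slightly less than
$s_i$. On the disk $s_i\leqslant|z_i|\leqslant\infty$, the divisor of $\omega$
has degree $-e_i-1$. On $Y$, it is the divisor of $F=\omega/\dlog T$, which has
the same degree as the divisor of the norm of $F$ on $A$. If $B_i$ has degree
$n_i$ over its collar, then near the end it contributes the factor $|F|^{n_i}$ to
the absolute value of this norm, while $|T|^{\pm1}$ is proportional to
$|z_i|^{n_i}$. The divisor of the norm therefore has degree
$\sum\deg_{z_i}F=\sum(e_i-d_i)$. Adding up, we get $2g-2=-n-\sum d_i$, that is,
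$$2g+n-1=1+(p-1)(m_+-m_-).\qedhere$$
\end{proof}

\begin{coro}\label{compact}
Let $J$ be a compact interval.
\begin{enumerate}
\item In Proposition~\ref{RH}, suppose that the complement of the two collars is
$\CC_J$. Then the restriction of $[1+v]$ to $\CC_J$ also has excess $m_+-m_-$.
\item A non-trivial $\mu_p$-torsor on $\CC_J$ of degree $0$ and excess $0$ is of
the form $[1+v]$, where $v$ is pure on an open annulus containing $\CC_J$.
\end{enumerate}
\end{coro}

\begin{proof}
Shrinking $A$ towards $\CC_J$ only shortens the annuli $B_i$, so (1) follows from
(F3) and (F2). For (2), take $v=u/g^p$ as in Lemma~\ref{normal}. By (1), the
convex function $\delta$ has the same slope just before and just after
$\log_pJ$. So it is affine on a neighbourhood of $\log_pJ$, where $v$ is
therefore small or pure. As the torsor is non-trivial, $v$ is pure.
\end{proof}

\begin{coro}\label{exhaust}
Let $I$ be any interval and $\chi\in H^1(\CC_I,\mu_p)$. For compact
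$J\subset I$, the excess $h(\chi|_{\CC_J})$ is a non-decreasing function of $J$,
and its supremum is $h(\chi)$.
\end{coro}

\begin{proof}
Let $Y$ be the torsor. We may assume that it is non-trivial, and hence
non-trivial over all large $J$. By (F2), it suffices to show that
$H^1(Y_{J'},\mu_q)\to H^1(Y_J,\mu_q)$ is surjective for compact $J\subset J'$. If
$\chi$ has non-zero degree, this is (F3). Otherwise, extend $Y_{J'}$ over an open
annulus $A\supset\CC_{J'}$ by Lemma~\ref{normal}. By (F2), a $\mu_q$-torsor on
$Y_J$ extends above a short collar of each of the two components of
$A\setminus\CC_J$. Proposition~\ref{RH}(2), applied to these components, extends
it above the whole of $A$.
\end{proof}

\section{Anabelianity of lengths of annuli}\label{sec:length}

\subsection{Lengths and products of torsors}

Let $\zeta\in k$ be a primitive $q$-th root of unity, and let $\sigma$ be the
automorphism $T\mapsto\zeta T$ of $\CC_I$. It acts by pull-back on functions and
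on torsors.

\begin{defi}[Admissible pairs]
A pair $(\chi,\psi)$ of elements of $H^1(\CC_I,\mu_p)$ is \emph{admissible} if
$$h(\chi)=h(\psi)=0,\qquad \sigma\chi=\chi,\qquad
\prod_{i=0}^{q-1}\sigma^i\psi=1.$$
We let $M(\CC_I)$ be the supremum of $h(\chi\psi)$ over all admissible pairs.
\end{defi}

\begin{prop}\label{key}
Assume that $I$ meets $|k^\times|$, and let $L=\ell(\CC_I)$. With the conventions
$1/0=+\infty$ and $1/\infty=0$, we have
$$\frac{2c}{L}-3pq\;\leqslant\;M(\CC_I)\;\leqslant\;\frac{2c}{L}.$$
\end{prop}

\begin{proof}
Write $f\sim g$ for $|f-g|<|g|$. If $f\sim g$ and $g$ is pure, then $f$ is pure
with the same slope. A unit $v$ of degree $m$ satisfies $\sigma v\sim\zeta^mv$.

\medskip
\textit{Upper bound.} By Corollary~\ref{exhaust} we may assume that $I$ is
compact. Let $(\chi,\psi)$ be admissible. Then $q\deg\psi=0$ in $\Z/p\Z$, so
$\deg\psi=0$. If $\deg\chi\neq0$, or if $\chi$ or $\psi$ is trivial, then
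$h(\chi\psi)=0$. Otherwise Corollary~\ref{compact}(2) gives $\chi=[1+v]$ and
$\psi=[1+w]$, with $v$ and $w$ pure on a larger open annulus, of slopes $m$ and
$n$.

If $q$ did not divide $m$, the function
$\frac{1+\sigma v}{1+v}-1\sim(\zeta^m-1)v$ would be pure, so $\sigma\chi/\chi$
would be non-trivial by Lemma~\ref{pure}. If $q$ divided $n$, the function
$\prod_i(1+\sigma^iw)-1\sim qw$ would be pure, so $\prod_i\sigma^i\psi$ would be
non-trivial. Hence $m\neq n$, and $|v|_r=|w|_r$ for at most one $r$. On a short
annulus on either side of $\CC_I$, the function $(1+v)(1+w)-1$ is thus $\sim v$
or $\sim w$. By Corollary~\ref{compact}(1) and \eqref{slope},
$$h(\chi\psi)\leqslant|m|+|n|\leqslant 2c/L.$$

\medskip
\textit{Lower bound.} If $pqL>c$, the bound is negative and there is nothing to
prove. Otherwise, let $N\geqslant1$ be an integer with $pqNL\leqslant c$, and put
$$m=pqN-q,\qquad n=pqN-1.$$
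Both are prime to $p$, only $m$ is divisible by $q$, and $0<m<n<c/L$. After
multiplying $T$ by a constant, we may assume that $1\in I$ and that
$n\,|\log_pr|<c/2$ for all $r\in I$. Choose $a\in k$ with $|a|=p^{-c/2}$, and
define $v$ and $w$ by
$$v=aT^m,\qquad 1+w=\frac{\sigma(1+aT^{-n})}{1+aT^{-n}}.$$
Then $v$ and $w\sim(\zeta^{-n}-1)aT^{-n}$ are pure on $\CC_I$. By
Lemma~\ref{pure}, the torsors $\chi=[1+v]$ and $\psi=[1+w]$ have excess $0$, and
so they form an admissible pair. The function $(1+v)(1+w)-1$ is pure of slope $m$
just outside the circle $|T|=1$, and pure of slope $-n$ just inside it.
Corollaries~\ref{compact}(1) and~\ref{exhaust}, with $J=\{1\}$, give
$$h(\chi\psi)\geqslant m+n\geqslant 2pqN-pq.$$
We conclude by taking $N=\lfloor c/(pqL)\rfloor$ if $L>0$, and by letting
$N\to\infty$ if $L=0$.
\end{proof}

\subsection{Reconstruction of the length}

Let $\CC=\CC_I$ and $\Pi_0=\pi_1^\alg(\CC)$. By (F3), $\Pi_0$ has a unique open
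normal subgroup $\Pi_1$ of index $q$. It is the group of the annulus obtained by
extracting a $q$-th root of $T$. Iterating, we get canonical subgroups
$\Pi_0\supset\Pi_1\supset\Pi_2\supset\cdots$, where $\Pi_j$ is the group of an
annulus $\CC^{(j)}$ with coordinate $T^{1/q^j}$ and length $\ell(\CC)/q^j$.

\begin{thm}\label{formula}
For $j\geqslant1$, the number $M(\CC^{(j)})$ depends only on the profinite group
$\pi_1^\alg(\CC)$. If $I$ meets $|k^\times|$, then
$$\frac{1}{\ell(\CC)}=\frac{p-1}{2p}\,\lim_{j\to\infty}\frac{M(\CC^{(j)})}{q^j}.$$
\end{thm}

\begin{proof}
The excess on $H^1(\CC^{(j)},\mu_p)=\Hom(\Pi_j,\mu_p)$ is defined in terms of
$\Pi_j$. The powers of $\sigma$ are the automorphisms of the covering
$\CC^{(j)}\to\CC^{(j-1)}$, so they act on $\Hom(\Pi_j,\mu_p)$ as
$\Pi_{j-1}/\Pi_j$ does by conjugation. Admissibility does not depend on the
choice of the generator $\sigma$. This proves the first assertion. The formula
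follows from Proposition~\ref{key} with $L=\ell(\CC)/q^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\CC_1$ and $\CC_2$ be annuli with
$\pi_1^\alg(\CC_1)\simeq\pi_1^\alg(\CC_2)$. Theorem~\ref{formula} gives
$\ell(\CC_1)=\ell(\CC_2)$, unless one of them is a one-point space
$\CC_{\{r\}}$ with $r\notin|k^\times|$.

Such spaces have length $0$, so it remains to exclude that $\CC_1$ is one of them
and $\CC_2$ is not. The functions \eqref{delta} change slope only at radii in
$|k^\times|$. So $h$ would vanish identically on every $\CC_1^{(j)}$, hence on
every $\CC_2^{(j)}$, and Theorem~\ref{formula} would give
$\ell(\CC_2)=+\infty$. By Corollaries~\ref{exhaust} and~\ref{compact}(2) and by
\eqref{slope}, a torsor of degree $0$ on $\CC_2$ would then be trivial on every
compact subannulus of length $>c$, hence trivial. Thus $H^1(\CC_2,\mu_p)$ would
have order $p$. But on $\CC_1$ the classes $[T]$ and $[1+aT]$, with
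$\rho<|a|r<1$, are independent by Lemma~\ref{pure}. This is a contradiction.
\end{proof}

\end{document}
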